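\documentclass[11pt]{article}
\usepackage{times,amsmath,amsthm,amsfonts}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\inter}{\operatorname{int}}

\title{Kinetic Binary Space Partitions with Almost Optimally Few Changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how often a binary space partition (BSP) of $n$ disjoint segments in the plane must change as the segments move. Known kinetic BSPs undergo quadratically many changes in the worst case, while Agarwal, Basch, de Berg, Guibas and Hershberger proved a lower bound of $\Omega(n\sqrt n)$ in 1999. We show that the lower bound has the right exponent. For polynomial motions of bounded degree and every $\eps>0$, there is a kinetic BSP of size $O(n\operatorname{polylog} n)$ that undergoes $O(n^{3/2+\eps})$ node and pointer changes in total. We also show that a BSP of depth $\Delta$ may need $\Omega(n^2/\Delta^2)$ changes, so the improvement requires deep trees.
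\end{abstract}

\section{Introduction}

A \emph{binary space partition} (BSP) cuts the plane along a line and recurses on the two sides until no input object meets the interior of a cell. BSPs were introduced for hidden-surface removal~\cite{FKN}, since a traversal of the tree lists the fragments of a scene from back to front for any viewpoint. They are also used for ray tracing, solid modeling and collision detection.

When the objects move, the cutting lines can follow them for a while, but from time to time the tree has to be repaired. A scene has many BSPs, and the number of repairs depends on which ones we choose. The smallest possible number is the benchmark for the efficiency of any kinetic data structure~\cite{BGH} that maintains a BSP. In this paper we determine its worst-case value for disjoint segments, up to a factor $n^\eps$.

\subsection{Related Work}

Paterson and Yao~\cite{PY} showed that $n$ disjoint segments have a BSP of size $O(n\log n)$. One of their tools, which we also use, is the \emph{free cut} along a segment that crosses a whole cell. T\'oth~\cite{Toth} obtained the tight bound $O(n\log n/\log\log n)$.

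For moving segments, Agarwal, Guibas, Murali and Vitter~\cite{AGMV} gave a randomized kinetic BSP that processes $O(n^2)$ events in $O(\log n)$ expected time each. De Berg, Comba and Guibas~\cite{BCG} gave a deterministic structure, also with $O(n^2)$ events. Agarwal, Basch, de Berg, Guibas and Hershberger~\cite{ABBGH} proved that some motions force $\Omega(n\sqrt n)$ changes in every BSP. See~\cite{Survey} for a survey. We know of no earlier subquadratic upper bound.

The exponent $3/2$ also arises in the elimination of depth cycles in $\R^3$. There, Aronov and Sharir~\cite{AS} for lines, and Aronov, Miller and Sharir~\cite{AMS} for triangles, proved almost tight bounds by applying Guth's polynomial partitioning theorem~\cite{Guth} recursively. We use their recursion scheme.

\subsection{Our Results}

The model is defined in Section~\ref{sec:prelim}. Our main result is the following.

\begin{theorem}\label{thm:main}
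Fix $d$ and $\eps>0$. Any $n$ disjoint segments whose endpoints move along polynomials of degree at most $d$ have a kinetic BSP that has $O(n\operatorname{polylog} n)$ nodes at all times and undergoes $O(n^{3/2+\eps})$ elementary changes in total.
\end{theorem}

Thus we bound the total size of all repairs, and not only their number. The bound is combinatorial: the BSP is chosen with knowledge of the trajectories, and we do not give an online algorithm for maintaining it. In Section~\ref{sec:ext} we verify that the lower bound of~\cite{ABBGH} holds in exactly our model, and we prove that depth $\Delta$ forces $\Omega(n^2/\Delta^2)$ events.

The proof starts from a hierarchy of algebraic surfaces in space-time, which the endpoints cross only about $n^{3/2}$ times. Three obstacles remain. First, a BSP cannot cut along curves. Section~\ref{sec:pockets} arranges the curved regions so that each can be emptied by straight cuts that avoid all later regions. Second, a segment may pass through a region on its way to a later one, and could then be cut too often. Section~\ref{sec:shields} removes such segments with a family of moving tangent lines. Third, a new free cut may separate a large set of objects. Section~\ref{sec:events} shows that the tree can be split along it with few pointer changes.

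\section{Preliminaries}\label{sec:prelim}

\paragraph{Kinetic BSPs}
Time ranges over $[0,1]$. At all times the segments have positive length, are pairwise disjoint, and lie in a fixed open square $\Pi$.

A BSP is a binary tree whose nodes carry oriented lines. The cell of the root is the plane, and the line of a node divides its cell into two closed parts, one for each child. Either child may be missing. A node may be labeled with one segment, which must meet its line within its cell. Every point of every segment $s$ must lie on the line and in the cell of some node labeled $s$.

In a \emph{kinetic BSP} the tree is fixed except at finitely many \emph{events}. During its lifetime a node keeps its label, and its line moves continuously. An \emph{elementary change} creates a node, deletes a node, or resets a pointer. We count changes of the tree only, not changes in the adjacency of cells. The constructions below may ignore finitely many instants.

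\paragraph{Simple objects}
Constants may depend on $d$ and $\eps$, and $\Ot$ hides factors polylogarithmic in $n$. A time-dependent object is \emph{simple} if it is semialgebraic of constant description complexity. We use the following standard consequences of quantifier elimination and cylindrical decomposition~\cite{BPR}. Objects defined or chosen by first-order formulas from $O(1)$ simple objects can be taken simple. Given $k$ simple moving curves and points, time can be cut into $k^{O(1)}$ intervals in each of which their arrangement keeps its combinatorial structure and its features are simple and move continuously.

We also use two facts about $M$ graphs of simple, partially defined functions of $t$. Their envelopes have $O(M\log M)$ pieces~\cite{SA}. For each $r\ge2$ there is a \emph{net} of $O(r\log r)$ graphs such that every simple open trapezoid that avoids the net meets at most $M/r$ graphs~\cite{HW}. Here a \emph{trapezoid} is a set $\{(t,\theta):t_1<t<t_2,\ \alpha(t)<\theta<\beta(t)\}$.

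\paragraph{The hierarchy}
The trajectory of an endpoint is an algebraic curve in $xyt$-space. Guth~\cite{Guth} proved that for any $m$ such curves and any $D\ge1$ there is a nonzero polynomial $f$ of degree at most $D$ such that each component of $\R^3\setminus Z(f)$ meets at most $cm/D^2$ curves. There are at most $cD^3$ components. Here $Z(f)$ is the zero set, and $c\ge1$ depends only on $d$.

Let $D$ be a large constant. We build a tree whose vertices we call \emph{zones}. A zone $\tau$ has a set $\Gamma_\tau$ of trajectories, and the root has all $2n$. If $\Gamma_\tau\ne\emptyset$, let $f_\tau$ be Guth's polynomial for $\Gamma_\tau$. Give $\tau$ one child for each component of $\R^3\setminus Z(f_\tau)$, with the curves of $\Gamma_\tau$ that meet this component. At depth $j$ there are at most $(cD^3)^j$ zones, each with at most $2n(c/D^2)^j$ curves. The height is at most $h=1+\lfloor\log(2n)/\log(D^2/c)\rfloor$. Given a small $\delta>0$, we choose $D$ so large that
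\begin{equation}\label{eq:D}
(2c)^{3h}=O(n^\delta),\qquad D^h=O(n^{1/2+\delta}).
\end{equation}

\paragraph{Cups}
Fix a time and a non-leaf zone $\tau$. Cut $\Pi$ by $O(1)$ vertical lines into slabs in which the cross-section of $Z(f_\tau)$ consists of disjoint smooth arcs that span the slab, each straight, strictly convex or strictly concave. The \emph{cup} of a curved arc is the intersection of the closed halfplanes that contain the arc and are bounded by its tangents. The cup of a straight arc, or of one of the vertical lines, is a closed halfplane bounded by its line.

Thus $\tau$ has $O(1)$ cups. Each is a simple, closed, unbounded convex set with $C^1$ boundary. Within its slab, the cup of an arc is exactly one side of the arc. Hence:
\begin{itemize}
\item[(P)] If an open subset of $\Pi$ is contained in or disjoint from each cup of $\tau$, then it lies in a connected part of the cross-section of one component of $\R^3\setminus Z(f_\tau)$.
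\end{itemize}

\section{Peeling Curved Regions}\label{sec:pockets}

A \emph{pocket} is a triple $P=(C,A,O)$. The \emph{container} $C\subseteq\Pi$ is open and convex, $A$ is a cup or is empty, and the \emph{region} $O$ is a union of components of $C\setminus A$. We think of $C$ as containing everything that has not yet been cut off. Our task is to empty $O$ without touching $C\setminus O$. Pockets with empty regions are discarded.

\begin{lemma}\label{lem:pocket}
Let $(C,A,O)$ be a pocket and $H$ an open halfplane disjoint from $A$.
\begin{itemize}
\item[(i)] $C\setminus O$ is convex.
\item[(ii)] If $H$ meets $O$, then $H\cap C\subseteq O$.
\item[(iii)] If $H$ misses $O$, then $\partial H$ misses $C\cap\partial O$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Suppose $z\in O$ lies between $x,y\in C$. As $A$ is convex and $z\notin A$, one of $zx$ and $zy$ avoids $A$, so $x\in O$ or $y\in O$. (ii) The set $H\cap C$ is connected and avoids $A$. (iii) A point $z\in C\cap\partial O$ lies on $\partial A$. A small disk around $z$ minus $A$ is connected, so it lies in $O$. If $z\in\partial H$, this set meets $H$.
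\end{proof}

To \emph{trim} $P$ by such an $H$, do nothing if $H$ misses $O$. Otherwise replace $P$ by the \emph{cap} $(H\cap C,\emptyset,H\cap C)$ followed by $(C\setminus\overline H,A,O\setminus\overline H)$. In the BSP the cap will be cut off along $\partial H$.

\subsection{Splitting a pocket}

We want to divide a pocket into pockets that lie inside or outside a second cup $B$. The lines used for this must depend only on $A$ and $B$. If they depended on earlier lines, their algebraic complexity would grow with the depth of the hierarchy.

\begin{lemma}\label{lem:two}
For cups $A$ and $B$ there is an intersection $Q\supseteq\inter A$ of $O(1)$ simple open halfplanes such that every component $E$ of $Q\setminus A$ that meets $B$ satisfies $Q\cap\partial E\subseteq B$.
\end{lemma}
\begin{proof}
If $A\cap B=\emptyset$, use a separating line. Otherwise let $X$ be the boundary of $B\cap\partial A$ relative to $\partial A$, a set of $O(1)$ points. Let $Q$ be bounded by the tangents to $A$ at these points.

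Let $\gamma=Q\cap\partial E$. The sets $Q\cap\overline E$ and $Q\setminus E$ are closed in $Q$ and cover it. Both are connected, the second by the argument for Lemma~\ref{lem:pocket}(i). Since $Q$ is homeomorphic to the plane, which is unicoherent, their intersection $\gamma$ is connected. It lies in $\partial A\setminus X$, so it is contained in $B$ or disjoint from $B$.

Suppose that $\gamma\cap B=\emptyset$ and $b\in E\cap B$. Take $a\in A\cap B$. The half-open segment $[b,a)$ lies in $Q\cap B$. It avoids $\gamma$, so it stays in $E$. Also $a\notin Q$, since otherwise $a\in\gamma$. Thus $a$ lies on a tangent bounding $Q$, and $b$ lies strictly on the same side of it as $A$. As $\partial A$ is $C^1$, the segment $[b,a)$ meets $A$ near $a$, a contradiction.
\end{proof}

We \emph{split} $P$ by $B$ as follows. If $A\neq\emptyset$, trim $P$ by the outer side of each line of Lemma~\ref{lem:two} in turn, and split each resulting cap by $B$. Write $(C,A,O)$ for what remains. Let $O'$ be the union of the components of $O$ that meet $B$. Replace the remaining pocket by
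\[
(C,\,A,\,O\setminus O'),\qquad (C,\,B,\,O'\setminus B),\qquad (C',\,A,\,O'\cap\inter B),
\]
in this order, where $C'=\inter(C\setminus(O'\setminus B))$.

These are pockets. Indeed $C\cap\partial O'\subseteq B$. This is trivial if $A=\emptyset$. Otherwise $O\subseteq Q$, and $C\cap\partial O\subseteq Q$ by Lemma~\ref{lem:pocket}(iii), so Lemma~\ref{lem:two} applies. Hence $O'\setminus B$ is a union of components of $C\setminus B$. Then $C'$ is convex by Lemma~\ref{lem:pocket}(i), and $O'\cap\inter B=O'\cap C'$ is a union of components of $C'\setminus A$.

In each replacement the new regions are disjoint and cover the old region up to their boundaries. Moreover:
\begin{itemize}
\item[(C)] Every new container lies in the old container $C$. Unless it belongs to a cap, it contains $\inter(C\setminus O)$ and the regions of the later pockets of the replacement.
\end{itemize}

We now define the \emph{$\tau$-pockets} of each zone $\tau$. The root has only $(\Pi,\emptyset,\Pi)$. Given a $\tau$-pocket of a non-leaf zone, split it successively by all cups of $\tau$. Then trim each resulting pocket that has a cup by the tangents at the two ends of the cup's arc, or by the boundary line if the cup is a halfplane. By (P), each pocket so obtained lies in the component of one child $\tau'$, and we make it a $\tau'$-pocket. Its cup is empty or curved. We call the $\tau$-pockets of all zones \emph{final}. The final and intermediate pockets together form an ordered tree of depth $O(\log n)$.

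The ancestors of $\tau$ have $O(\log n)$ cups. Every line used on the way to a $\tau$-pocket is determined by at most two of them. These cup boundaries and lines form, with $\partial\Pi$, an arrangement $\mathcal A_\tau$ of $\Ot(1)$ simple curves. The regions of the $\tau$-pockets are disjoint, and each contains a face of $\mathcal A_\tau$. So there are $\Ot(1)$ $\tau$-pockets at any time.

We cut time into $\Ot(1)$ \emph{epochs} for $\tau$, refining those of its parent, in which $\mathcal A_\tau$ keeps its structure. During an epoch the $\tau$-pockets and their ancestors move continuously. We regard $\tau$-pockets of different epochs as different.

\subsection{Pieces}

Orient every segment. If part of a segment lies along one of our curves, we decide which region it belongs to by shifting it infinitesimally to its left.

The \emph{pieces} of the root pocket are the input segments. A piece of a final pocket is \emph{short} if it contains an endpoint of its input segment that lies in the open region $O$. Otherwise it is \emph{long}. Only short pieces are passed down. That is, the pieces of any other final pocket are the maximal closed subsegments of positive length that the short pieces of the preceding final pocket have in its region, disregarding isolated points.

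A segment has at most two short pieces per depth of the hierarchy, and hence $\Ot(1)$ pieces in all. A short piece of a $\tau$-pocket has an endpoint whose trajectory is in $\Gamma_\tau$. In particular, all pieces in leaf zones are long.

Both ends of a long piece lie on $\partial O\subseteq\partial C\cup\partial A$. If both lie on $\partial C$, the piece is a \emph{chord}. Otherwise it is a \emph{spoke}, and it has an end in $C\cap\partial A$, its \emph{foot}. By the last trimming and Lemma~\ref{lem:pocket}(iii), a foot is an interior point of the curved arc of $A$. By strict convexity the other end of a spoke lies on $\partial C$.

\paragraph{The order of the chords}
In each epoch choose a simple, continuously moving base point on $\partial C$. If $A$ meets $C$, choose it in $\inter A$, which is possible because $A$ is unbounded. Parametrize $\partial C$ by $[0,1)$ from the base point. A chord with ends at parameters $p<q$ \emph{cuts off} the convex hull of the arc $[p,q]$.

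The cut-off parts are nested or disjoint. We order the chords by $q$, so that each follows those that it cuts off. No cut-off part meets $\inter(C\setminus O)$. Indeed, this set is convex and no chord enters it, and if it is nonempty it contains all points of $C$ near the base point.

\paragraph{The order of the spokes}
Assume that $A$ opens upward; the other case is symmetric. Parametrize the tangents of its arc by the abscissa $\theta$ of the point of contact. For $u\notin\inter A$, let $I(u)$ be the set of $\theta$ whose tangent weakly separates $u$ from $A$. By convexity this is a closed interval. For a piece $g$ let
\[
J(g)=[l_g,r_g]=\bigcap_{u\in g}I(u).
\]
It is nonempty, because some tangent separates $g$ from $A$. For a spoke $e$ it consists of the abscissa $\theta_e$ of the foot.

The \emph{wall} of a spoke $e$ consists of two rays from its foot, one containing $e$ and one going vertically up into $A$. No other piece meets the wall, so each lies to its left or right. We claim that
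\begin{equation}\label{eq:side}
g\text{ left of }e\ \Longrightarrow\ l_g\le\theta_e,\qquad
g\text{ right of }e\ \Longrightarrow\ r_g\ge\theta_e .
\end{equation}
If $l_g>\theta_e$, then $I(u)$ lies to the right of $\theta_e$ for some $u\in g$. After the last trimming $u$ lies under the arc, so its abscissa belongs to $I(u)$. Thus $u$ is to the right of the foot and strictly above the tangent there, while $e$ is weakly below that tangent. So $g$ is right of $e$. The second implication is symmetric.

The walls are disjoint within $C$, and by \eqref{eq:side} they are ordered from left to right by $\theta_e$. They divide $C$ into \emph{strips}. Number the strips and spokes alternately from left to right, and let the \emph{rank} of a spoke or short piece be its own number or that of its strip. Then
\begin{equation}\label{eq:rank}
\operatorname{rank}(g)<\operatorname{rank}(g')\ \Longrightarrow\ l_g\le r_{g'}.
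\end{equation}

\paragraph{Items}
Follow the pieces of a $\tau$-pocket $P$ through its epoch. Cut their histories into open time intervals during which a piece keeps its type, its ends and the tangents at $l_g$ and $r_g$ are simple and continuous, and its ends do not reach or leave the base point. A piece with such an interval is an \emph{item}.

The pieces of a segment $s$ are determined by the arrangement of $\mathcal A_\tau$ and $s$, so $s$ contributes $\Ot(1)$ items. Unless $\tau$ is the root, it contributes only if one of its endpoint trajectories belongs to the parent of $\tau$. So if $\tau$ has depth $j$, the number of items of $P$ is
\begin{equation}\label{eq:items}
N_P=\Ot\bigl(n(c/D^2)^j\bigr).
\end{equation}
Pieces are disjoint and move continuously. Hence, while two items coexist, neither changes sides with respect to the other, and two chords keep their order.

\section{Shields}\label{sec:shields}

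A chord can be removed by a free cut. The line of a spoke, however, runs into $A$. We first have to cut the spoke off with tangents to $A$, which we call \emph{shields}. It is too expensive to use just the tangents at the feet: spokes that come and go may each sweep their tangent across many short pieces. We therefore approach the feet through a hierarchy of tangents.

Fix a final pocket with a curved cup, and consider its short items and spokes. At each time the shields form a binary search tree on their parameters $\theta$. To search for an interval, go left or right as usual, and stop at the first key that lies in the interval. If there is none, the search ends in a \emph{gap} between consecutive keys. The \emph{trace} of $g$ is the sequence of nodes and outcomes in the search for $J(g)$.

Every node will live for a time interval during which its key follows one of the functions $l_g,r_g$. The \emph{cost} of such a kinetic search tree is the total number of times that a trace changes. We say that $g$ is \emph{inside} a trapezoid at time $t$ if $\{t\}\times J(g)$ is contained in it.

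We first show how to separate two classes of items.

\begin{lemma}\label{lem:sep}
Let $L$ and $R$ be sets of $M$ items in total, with $l_g\le r_{g'}$ whenever $g\in L$ and $g'\in R$ coexist. There is a kinetic search tree of depth $O(\log M)$ and cost $O(M^{1+\delta})$ in which no gap ever contains intervals from both sets.
\end{lemma}
\begin{proof}
We recurse as in a hierarchy of shallow cuttings~\cite{Mat}. Represent $g\in L$ by the graph of $l_g$, and $g\in R$ by the graph of $r_g$. Consider a trapezoid met by $M'>0$ graphs, initially the whole $t\theta$-strip. Take a net of these graphs for a large constant $r$. Let $\lambda(t)$ be the upper envelope of the net's graphs from $L$, and $\mu(t)$ the lower envelope of those from $R$. Where undefined, they are $-\infty$ and $+\infty$, respectively. By hypothesis $\lambda\le\mu$. No interval from $R$ lies strictly left of $\lambda$, and none from $L$ lies strictly right of $\mu$.

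Use $\lambda$ and $\mu$ as the top keys whenever they lie in the trapezoid, and only one of them if they coincide. Create new nodes whenever this description or a defining graph changes. This costs $O(M')$.

Only the part between $\lambda$ and $\mu$ needs further work. It consists of $O(r\log^2r)$ trapezoids, with a constant independent of $r$, and each meets at most $M'/r$ graphs. We recurse in them. Their sides are parts of original graphs, so they stay simple. The cost satisfies
\[
G(M')\le O(r\log^2r)\,G(M'/r)+O_r(M'),
\]
which gives the claim for large $r$.
\end{proof}

To apply Lemma~\ref{lem:sep} we need ranks that do not change. A spoke that appears in the middle of a strip changes the relative ranks, so we first confine this effect to $O(\sqrt N)$ items.

\begin{lemma}\label{lem:shield}
For a pocket with $N$ items there is a kinetic search tree of depth $O(\log^2N)$ and cost $O(N^{3/2+2\delta})$ that always contains the key $\theta_e$ of every current spoke $e$.
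\end{lemma}
\begin{proof}
\emph{Top levels.} Consider the at most $2N$ graphs of the functions $l_g,r_g$. A trapezoid met by $M$ of them is divided, by the trapezoidal decomposition of a net, into $O(r^2\log^2r)$ trapezoids met by at most $M/r$ each. At each time, the boundaries between the current subtrapezoids give $O(1)$ keys. We arrange them in a path and hang the trees of the subtrapezoids in its gaps. We renew the path whenever its description changes, at total cost $O(M)$.

Recurse for $\lceil\log_r\sqrt N\rceil$ levels. For a large constant $r$ the cost is $O(N^{3/2+\delta})$, and we obtain $O(N^{1+\delta})$ disjoint trapezoids met by $O(\sqrt N)$ graphs each. If a spoke is inside one of them just after its item starts, or just before it ends, cut that trapezoid at that time. This adds at most $2N$ trapezoids.

\emph{Fixed ranks.} Fix a resulting trapezoid. A \emph{visit} is a maximal time interval during which an item is inside it. There are $M=O(\sqrt N)$ visits.

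While $g$ and $g'$ are both inside, the difference of their ranks is constant. Indeed, it is determined by the number of spokes between them. By \eqref{eq:side} such a spoke is also inside, so its item neither starts nor ends, and it does not change sides. We can therefore give each visit a fixed integer \emph{index} such that the current indices always equal the ranks up to a common shift. To do so, process the visits in order of their starting times and index each relative to any current one.

\emph{Bottom levels.} Build a balanced binary tree on the distinct indices. For an inner vertex $v$, apply Lemma~\ref{lem:sep} to the visits in its left and right subtrees, as \eqref{eq:rank} permits. Call the result $\Sigma_v$. For a leaf $v$, let $\Sigma_v$ consist of the key of the current spoke with that index, if there is one. No other current visit has the same index as a spoke. The total cost of all $\Sigma_v$ is $O(M^{1+\delta}\log M)$.

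Combine these trees from the root down. All visits in a gap of $\Sigma_v$ belong to the same child of $v$. In each gap that contains a visit, hang the combined tree of that child, restricted to the keys in the gap. The depth is $O(\log^2M)$. The search for a spoke finds its key at the latest in the tree of its leaf.

The trace of a visit is a subsequence of its concatenated traces in the trees $\Sigma_v$ of its ancestors. While these traces are fixed, the subsequence depends only on the order of their $O(\log^2M)$ keys, which changes $O(\log^4M)$ times. So the trapezoid costs $O(M^{1+\delta}\log^5M)$. Summing over the $O(N^{1+\delta})$ trapezoids proves the lemma.
\end{proof}

The \emph{shield of a point} $u$ is the node at which the search for $I(u)$ stops, or $\infty$ if there is none. Equivalently, it is the first shield in preorder that cuts $u$ off from $A$. Ties are broken by the left shift, except that a spoke lying on a shield counts as cut off by it.

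If $u\in g$, then $I(u)\supseteq J(g)$, so the shield of $u$ is $\infty$ or lies on the trace of $g$. For a point of a spoke it is never $\infty$. The points with a given shield, including $\infty$, form a convex set, since they are described by an intersection of halfplanes.

The \emph{ear} of a node is the set of points $u\notin A$ whose search reaches it. It is the connected region bounded by $\partial A$ and the tangents of the nearest ancestor keys on either side, where these exist.

\begin{lemma}\label{lem:ears}
A line $\ell$ meets $\Ot(1)$ ears of a shield tree.
\end{lemma}
\begin{proof}
Each of the at most two components of $\ell\setminus A$ is separated from $A$ by some tangent $\theta$. Then $\theta\in I(u)$ for all its points $u$, so it meets only ears on the search path of $\theta$.
\end{proof}

\section{Event Handling}\label{sec:events}

We now assemble the BSP, show how to repair it at an event, and count the changes.

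\subsection{The structure}

Fix a time. Each point $u$ of a segment, apart from finitely many, gets an \emph{address}. The address lists the nested pockets that contain $u$, starting at the root. After each final pocket $P$, in which $u$ lies on a piece $g$, it has the following further entries.
\begin{enumerate}
\item A \emph{chord entry}. If $g$ is a chord, the entry is $g$ and the address ends. Otherwise it is the first chord of $P$ that cuts off $g$, or $\infty$ if there is none.
\item A \emph{shield entry}, the shield of $u$. It is $\infty$ if $P$ has no cup.
\item If the shield is not $\infty$, a \emph{spoke entry}. If $g$ is a spoke, the entry is $g$ and the address ends. Otherwise it is the first spoke to the right of $g$, or $\infty$ if there is none.
\end{enumerate}
Every address ends on a long piece after $O(\log n)$ entries. A \emph{fragment} is a maximal subsegment with one address. Along a segment the address changes only at the ends of its pieces and at the shields on their traces. So every segment has $\Ot(1)$ fragments.

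The \emph{plan} is the trie of the addresses. Siblings are ordered by the order of the pockets, the order of the chords, the preorder of the shields, or the order of the spokes, with $\infty$ last.

Some nodes of the plan are \emph{cuts}: the caps, the shields other than $\infty$, and those chord and spoke nodes at which an address ends. A cut carries the corresponding line, and in the last case it is labeled with the corresponding segment. All other nodes are \emph{plain}.

To obtain the BSP, replace each plain node by the list of its children. In the resulting ordered forest, make the first child of a node its BSP child on the cut-off side, and its next sibling its BSP child on the other side. A spoke cuts off its left side. The BSP has $\Ot(n)$ nodes.

For a node $x$ of the plan, let $R_x$ be the interior of the intersection of the sets that its entries describe. These are the containers, the faces into which the chords divide them, the sets of points with a given shield, and the strips. A strip is specified only beyond a shield. There the walls consist of spokes that cross the convex part of the container beyond the shield completely. Hence $R_x$ is convex. With our shifting convention the fragments below $x$ lie in $R_x$, except that a long piece may lie on its boundary.

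\begin{lemma}\label{lem:valid}
The construction gives a BSP of the segments.
\end{lemma}
\begin{proof}
We first show that a plain chord, shield or spoke node is the last of its siblings. This is clear for $\infty$. Suppose a plain node named by a chord or spoke $e$ has parent $x$ and a later sibling. The node has a fragment on the cut-off side of $e$, and the sibling has one on the other side. By convexity $e$ passes through $R_x$. So an address ends at the node, a contradiction.

Now traverse the plan in order, performing each cut and treating its subtree on the cut-off side. We claim that each cut separates the fragments below it from all other fragments that remain in the current BSP cell. We maintain that on reaching a pocket, and after its cut if it is a cap, all remaining fragments lie in its container, and those in its region are exactly those below its node. This invariant follows from (C) and the previous paragraph.

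For a cap the claim follows from Lemma~\ref{lem:pocket}(ii). A chord does not cut off any of $\inter(C\setminus O)$, and the parts nested in its cut-off part have already been removed. A shield that occurs in the plan cuts off some of $O$, and hence none of $C\setminus O$. The points beyond it that have a different shield have been removed by an ancestor in the shield tree. Beyond a shield, the spokes are free cuts, performed from left to right. This proves the claim.

Thus every fragment reaches the node at which its address ends, and it lies on the line of that node. Since cells are closed, the ends of the fragments are covered too.
\end{proof}

\subsection{Repairs}

An \emph{edit} of the plan inserts or deletes a leaf, switches a node between plain and cut, or moves a run of consecutive siblings together with their subtrees. Each edit causes $O(1)$ elementary changes in the binary tree. Renaming a plain node causes none. Inserting or deleting one address takes $O(\log n)$ edits.

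The difficulty is that a new long piece may alter the chord or spoke entries of many other fragments. To treat such pieces one at a time, note that a plan can be formed for any subset of the fragments and any subset of the long pieces, called \emph{dividers}. We use only dividers as chord and spoke entries, and require that they include the pieces on which the retained addresses end. Such intermediate plans need not give valid BSPs.

\begin{lemma}\label{lem:split}
Let $e$ be a long piece of a $\tau$-pocket $P$, where $\tau$ has depth $j$. At a fixed time, adding $e$ to the dividers or removing it takes $\Ot((D+1)^{h-j})$ edits.
\end{lemma}
\begin{proof}
Edits are reversible, so consider adding $e$. Let $\ell$ be its line. Say that a node \emph{belongs} to the last pocket among its entries.

\emph{Nodes met by $e$.} Let $P'$ be $P$ or a descendant of $P$. We claim that $e$ meets $R_x$ for only $\Ot(1)$ nodes $x$ belonging to $P'$. Consider one of the $O(\log n)$ final pockets on the path to $P'$. The piece $e$ crosses none of its dividers, so it meets at most one of the faces formed by its chords. By Lemma~\ref{lem:ears} it meets the point sets of $\Ot(1)$ shields, and within each it meets at most one strip. Each of these convex sets meets $e$ in an interval. Over all the pockets we get $\Ot(1)$ intervals, and so $\Ot(1)$ combinations of entries along $e$. This proves the claim.

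\emph{The entries that change.} Let $x$ be a node whose children are chord nodes of $P$ if $e$ is a chord, or spoke nodes of $P$ if $e$ is a spoke. Suppose first that $e$ misses $R_x$. Then all fragments below $x$ lie on one side of $e$. If it is the cut-off side, at most the last child, a plain node, is renamed $e$. Otherwise nothing changes.

For each of the $\Ot(1)$ other nodes $x$, the subtree of at most one child must be divided in two, according to the side of $\ell$ on which each fragment lies. Call a node of such a subtree \emph{mixed} if it has fragments on both sides. We duplicate each mixed node and distribute its other children between the two copies, in runs that lie on one side.

\emph{The number of mixed nodes.} If $y$ is mixed, then $\ell$ meets $R_y$ by convexity. It does so within $e$, because $R_y$ lies in the container of $P$, and beyond a shield that $e$ crosses if $e$ is a spoke. So $\Ot(1)$ mixed nodes belong to any one pocket.

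Let $\tau'$ be the zone of the last final pocket among the entries of $y$. By (P), the line $\ell$ meets the component of every zone after $\tau$ on the path from $\tau$ to $\tau'$. A line meets at most $D+1$ components of the complement of a zero set of degree at most $D$. Hence there are $O((D+1)^{h-j})$ choices for $\tau'$, each with $\Ot(1)$ pockets.

\emph{The number of runs.} It remains to show that the children of a mixed node $y$ form $\Ot(1)$ runs, counting each mixed child as its own run. If the children are pockets, there are only $O(1)$ of them. If they are shields, note that a subtree of the shield tree is consecutive in preorder, and that its fragments lie on one side of $\ell$ if $\ell$ misses the ear of its root. Lemma~\ref{lem:ears} then gives $\Ot(1)$ runs.

In the remaining cases let $C'$ be the container of the pocket of $y$. Let $\beta$ be $\ell$ if $e$ is a chord, and the wall of $e$ otherwise. It separates the fragments below $y$ as $\ell$ does. It has at most two straight parts, and it meets no divider of that pocket.

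If the children are chords, then $\beta$ meets at most two of the faces that the chords form in $C'$. Every other face lies on the same side as the chord that names it. The chords are ordered by one of their ends along $\partial C'$, and $\partial C'$ changes sides of $\beta$ at most four times. So there are $O(1)$ runs.

If the children are spokes, consider the convex part of $C'$ beyond the shield $y$. There $\beta$ meets at most two strips, and consecutive strips that it misses lie on one side. Again there are $O(1)$ runs.
\end{proof}

\subsection{Counting the changes}

Call a segment \emph{affected} at time $t$ if one of its items starts or ends, if the trace of one of its items changes, or if its sequence of fragments changes when chord and spoke entries are ignored.

Between changes of the first two kinds, that sequence is determined by $\Ot(1)$ simple objects: the ends of the segment's pieces and the shields on their traces. So it changes $\Ot(1)$ times. By Lemma~\ref{lem:shield}, the number of pairs of a time and a segment affected at that time is
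\begin{equation}\label{eq:aff}
\Ot\Bigl(\sum_P N_P^{3/2+2\delta}\Bigr),
\end{equation}
where $P$ ranges over the final pockets of all epochs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have already shown validity and the size bound. Let $t$ be a time at which some segment is affected, and let $t^-$ and $t^+$ be times just before and after it. Transform the plan as follows.
\begin{enumerate}
\item At $t^-$, delete all fragments of affected segments.
\item At $t^-$, remove the long items that end at $t$ from the dividers, one at a time.
\item At $t^+$, add the long items that start at $t$ to the dividers, one at a time.
\item At $t^+$, insert all fragments of affected segments.
\end{enumerate}
The plan after Step 2 equals the plan needed before Step 3. Indeed, the remaining fragments keep their pockets and shields. The order of their shields is determined by their traces, which do not change. Their items and the remaining dividers all persist through $t$, so they keep their sides and their order. Every surviving cut comes from a pocket, item or shield that persists through $t$, so its line is continuous. For the same reasons, nothing changes at a time when no segment is affected.

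Steps 1 and 4 take $\Ot(1)$ edits per affected segment. Each zone has $\Ot(1)$ final pockets over all its epochs. By \eqref{eq:items}, \eqref{eq:aff} and \eqref{eq:D}, these steps take
\[
\Ot\Bigl(n^{2\delta}\sum_{j\le h}(cD^3)^j\bigl(n(c/D^2)^j\bigr)^{3/2}\Bigr)
=\Ot\bigl(n^{3/2+2\delta}c^{5h/2}\bigr)=\Ot(n^{3/2+3\delta})
\]
edits in total. Each item is added and removed at most once. By Lemma~\ref{lem:split}, Steps 2 and 3 take
\[
\Ot\Bigl(\sum_{j\le h}(cD^3)^j\;n(c/D^2)^j\;(D+1)^{h-j}\Bigr)
=\Ot\bigl(n(2c^2D)^h\bigr)=\Ot(n^{3/2+2\delta})
\]
edits in total. Taking $\delta=\eps/4$ completes the proof.
\end{proof}

\section{Extensions and Lower Bounds}\label{sec:ext}

\subsection{Piecewise polynomial motion}

The proof also applies when each segment exists only during a subinterval of $[0,1]$, since this merely clips the lifetimes of its items. Suppose that $n$ segments change their motion polynomials $k$ times in total. Cut time into $O(1+k/n)$ windows with at most $n$ such changes in the interior of each. In a window, treat each polynomial part of a motion as a separate segment, and rebuild the BSP between windows. This gives $O((n+k)n^{1/2+\eps})$ elementary changes.

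\subsection{Lower bounds}

Part (i) below is the bound of Agarwal et al.~\cite{ABBGH}. We include a proof only to confirm that it holds under our definitions. Part (ii) shows that BSPs of polylogarithmic depth cannot do substantially better than quadratic.

\begin{theorem}
(i) There are $n$ linearly moving disjoint segments for which every kinetic BSP has $\Omega(n^{3/2})$ events.
(ii) For $1\le\Delta\le n/20$ there are $n$ disjoint segments with quadratic motions for which every kinetic BSP of depth at most $\Delta$ has $\Omega(n^2/\Delta^2)$ events.
\end{theorem}
\begin{proof}
Consider a time interval without events and a set of at least two segments. Choose one labeled node for each, and take the lowest common ancestor of these nodes. It yields a fixed partition of the set into two nonempty classes such that, throughout the interval, each segment meets the closed side of the ancestor's line that belongs to its class. We use very short segments placed at moving points, and rescale time at the end.

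(i) Let $v_1,v_2,v_3$ be the vertices of an equilateral triangle. A cluster of type $i$ consists of the vertices of a regular $25$-gon of radius one, translating with velocity $v_i$. Suppose that three clusters, one of each type, are nearly concentric at time $t$. We claim that there is an event in $[t-T,t+T]$, for a large constant $T$.

Otherwise consider the partition of their union. The polygons overlap at time $t$, so some cluster, say the first, has points in both classes. The line therefore always passes within distance two of its center. The oriented directions that induce a given partition of the $25$-gon form an arc of $14.4^\circ$, so the line's direction varies by less than $15^\circ$. At time $t+T$, one of $v_2-v_1$ and $v_3-v_1$ makes an angle of at least $30^\circ$ with the line. The corresponding cluster lies strictly on opposite sides of the line at $t-T$ and $t+T$, a contradiction.

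Now take the $k\times k\times k$ grid in space-time generated by the vectors $3Tk^{i-1}(v_i,1)$, for $i=1,2,3$. Let a cluster follow each of its $3k^2$ lines, with a small generic offset that avoids collisions. The $k^3$ grid points occur at times at least $3T$ apart, and each forces an event. Take $k=\lfloor\sqrt{n/75}\rfloor$.

(ii) Let $m=3\Delta+6$. A blue cluster consists of $m$ stationary points on $y=x^2+\eta$ with consecutive integer abscissas, where $\eta>0$ is tiny. A red cluster consists of $m$ points on $y=x^2$ whose abscissas are spaced one apart and increase at unit speed. Suppose a red cluster passes completely through a blue one without an event.

Consider a subset with at least three points of each color, and its partition. It is impossible that one class has two red points and the other has two blue points. Indeed, at some time these four alternate along the parabola with abscissas at least $1/2$ apart, and then no line separates the pairs. Some class has two red points. The other class therefore has at most one blue point, so the first has two blue points, and the other has at most one red point. Hence all but three of the chosen nodes lie in one subtree of the ancestor. Starting from the two full clusters, we can descend $\Delta+1$ times in this way, contradicting the depth bound.

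Finally take $k=\lfloor n/(2m)\rfloor$ blue clusters spaced $3m$ apart and $k$ red clusters spaced $3mk$ apart. Their $k^2$ passages occupy disjoint time intervals, and each forces an event.
\end{proof}

\end{document}
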